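\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,cite}
\numberwithin{equation}{section}
\newcommand{\dd}{\mathrm{d}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\cE}{\vec{\mathcal E}}

\title{Driven D3/D7 matter with dynamical gauge fields:\\ stability and collective modes at any electric field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Probe branes with mixed boundary conditions describe driven charged matter coupled to a dynamical photon. Their quasinormal modes around a current-carrying state have been computed numerically, at large density and weak field, and compared with a hydrodynamic theory containing fitted coefficients. We treat the massless D3/D7 steady state analytically, for any electric field and any direction of the wave vector. We prove that it is mode stable at every density, up to the Landau pole of the boundary photon. We find its two gapless modes at any density: they drift with velocity $\partial J/\partial\rho$ and diffuse anisotropically. At large density we derive the relaxed hydrodynamic theory with a controlled error, and obtain its coefficients in closed form. The result confirms the known longitudinal dispersion relation and corrects the transverse one at first order in the field.
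\end{abstract}

\section{Introduction}

A conductor held in a constant electric field settles into a nonequilibrium steady state (NESS) when a bath removes the Joule heat. No free energy guarantees that such a state is stable, and no equation of state fixes the coefficients of its effective theory. Both questions have to be answered in a microscopic model.

Holography supplies such a model in the D3/D7 system \cite{KK}, whose current-carrying solution is known at all field strengths \cite{KOB}. Its fluctuations propagate in an open string metric with a moving horizon \cite{KST} and, at finite density, an ergoregion \cite{Kundu}. Stability is therefore not automatic. It was established for the undriven state at zero temperature in \cite{Ammon}, while some driven solutions with massive flavors are unstable \cite{IKM}.

At large density the current relaxes slowly. Chen and Lucas derived the resulting Drude theory around equilibrium \cite{CL}, and its homogeneous nonlinear response was recently studied in \cite{HL}. Brattan, Matsumoto, Baggioli and Amoretti extended the theory to the NESS, fitting the new coefficients to numerical data up to second order in the field \cite{BMBA}.

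Long-range electromagnetic forces are included through mixed boundary conditions \cite{Witten,Ahn22}. Ahn, Baggioli, Jeong and Matsumoto applied them to the D3/D7 NESS \cite{ABJM}. They proposed dispersion relations linear in the field, for wave vectors along it, and compared these with numerical quasinormal modes (QNMs) at $\rho/(\pi T)^3=10^5$. Ishigaki and Matsumoto then showed that such boundary conditions in AdS$_5$ carry an ultraviolet instability tied to the Landau pole \cite{IM}.

In this work, we solve the model of \cite{ABJM} without expanding in the field and without numerical input. We prove that the Landau scale is the only place where an instability can occur, and we compute the gapless modes at arbitrary density. We also derive the large-density effective theory from the bulk equations. That theory is stated in Section~\ref{sec2}. Section~\ref{sec3} sets up the fluctuation problem and Section~\ref{sec4} contains the proofs, with the analytic estimates collected in Appendix~\ref{appA}.

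\section{Relaxed hydrodynamics to all orders in the electric field}\label{sec2}

We consider a state with density $\rho\ge0$ and current $J$, driven by a field $E\ge0$ along $x$. As in \cite{ABJM}, the bath is not dynamical. A fixed external charge and current cancel those of the background, which is then homogeneous. This section describes the large-density theory, which is derived in Section~\ref{sec:dense}.

\paragraph{Equations of motion.}
Define
\begin{equation}\label{params}
v=\frac{E}{\sqrt{E^2+\pi^4T^4}},\qquad \gamma=\frac1{\sqrt{1-v^2}},\qquad \rho_0=\frac\rho\gamma,\qquad
\chi=\frac{\rho_0^{2/3}}{c},\qquad \frac1\tau=\frac{(\pi T)^2}{c\,\rho_0^{1/3}},
\end{equation}
with $c=\Gamma(\tfrac13)\Gamma(\tfrac16)/(6\sqrt\pi)$, and let $U^\mu=\gamma(1,v,0,0)$. The current fluctuation $\delta J^\mu=(\delta\rho,\delta\vec J)$ is conserved and sources the Maxwell equations with coupling $\lambda$,
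\begin{equation}\label{maxwell}
\nabla\cdot\delta\vec E=\lambda\,\delta\rho,\qquad \nabla\times\delta\vec B-\partial_t\delta\vec E=\lambda\,\delta\vec J .
\end{equation}
The constitutive relation is
\begin{gather}
U^\nu(\partial_\nu p_\mu-\partial_\mu p_\nu)+\frac{\gamma}{\chi\tau}(\eta_{\mu\nu}+U_\mu U_\nu)\,\delta J^\nu=\delta F_{\mu\nu}U^\nu,\label{const}\\
p_\mu=\frac1\chi\Big(\eta_{\mu\nu}+\frac23U_\mu U_\nu\Big)\delta J^\nu .\label{pdef}
\end{gather}
The only vector in these equations is $U^\mu$. In its rest frame, denoted by a prime, they reduce to
\begin{equation}\label{rest}
\partial_{t'}\delta\vec J\,'+\frac13\nabla'\delta\rho'+\frac\gamma\tau\,\delta\vec J\,'=\chi\,\delta\vec E\,' .
\end{equation}
The driven state thus fluctuates like a Lorentz-boosted copy of the isotropic Drude fluid of \cite{CL}, with a field-dependent relaxation rate.

\paragraph{Transport coefficients.}
In the frame of the bath, and after eliminating $\partial_t\delta\rho$, Eq.~\eqref{const} takes the form proposed in \cite{BMBA}:
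\begin{align}
\partial_t\delta J_x+c_\parallel^2\partial_x\delta\rho+(\eta_1+\eta_2)E\,\partial_x\delta J_x+\eta_2E\,\nabla_\perp\!\cdot\delta\vec J_\perp-\alpha E\,\delta\rho+\frac{\delta J_x}{\tau_\parallel}&=\chi_\parallel\,\delta E_x,\nonumber\\
\partial_t\delta\vec J_\perp+c_\perp^2\nabla_\perp\delta\rho+\eta_3E\,\partial_x\delta\vec J_\perp+\eta_4E\,\nabla_\perp\delta J_x+\frac{\delta\vec J_\perp}{\tau}&=\chi\,(\delta\vec E+\vec v\times\delta\vec B)_\perp .\label{lab}
\end{align}
The coefficients are
\begin{equation}\label{coeffs}
\begin{gathered}
c_\parallel^2=\frac{1-3v^2}{3-v^2},\qquad c_\perp^2=\frac13,\qquad \tau_\parallel=\Big(1-\frac{v^2}3\Big)\tau,\qquad \chi_\parallel=\frac{3(1-v^2)}{3-v^2}\,\chi,\\
\alpha E=\frac v{\tau_\parallel},\qquad \eta_1E=\eta_2E=\frac{2v}{3-v^2},\qquad \eta_3E=v,\qquad \eta_4E=-\frac v3 .
\end{gathered}
\end{equation}
At weak field, in units $\pi T=1$, they give $\alpha\tau=1$, $\eta_1+\eta_2=4/3$ and $\eta_3=1$. These are the three values found numerically in \cite{BMBA} and used in \cite{ABJM}. We do not reproduce the separate estimate $\eta_1\approx1.27$ in the appendix of \cite{BMBA}, which was obtained jointly with a higher-derivative source coefficient. Our value is $2/3$.

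\paragraph{Dispersion relations.}
Take fluctuations proportional to $e^{-i\omega t+i\vec k\cdot\vec x}$ and set $\Omega=\omega-vk_x$. In the rest frame, \eqref{maxwell} and \eqref{rest} split into a longitudinal sector and two transverse sectors,
\[
\omega'(\omega'+i\gamma/\tau)=\tfrac13k'^2+\lambda\chi,\qquad (\omega'^2-k'^2)(\omega'+i\gamma/\tau)=\lambda\chi\,\omega' .
\]
We boost back using $\omega'=\gamma\Omega$ and $\omega'^2-k'^2=\omega^2-k^2$. This gives eight modes for any direction of $\vec k$.

\paragraph{\quad(I) Longitudinal modes.}
Two of them solve
\begin{equation}\label{L}
\gamma^2\,\Omega\Big(\frac23\Omega+\frac i\tau\Big)+\frac13(\omega^2-k^2)=\lambda\chi .
\end{equation}
For $\vec k\parallel\vec E$ and to first order in $E$, this is Eq.~(2.8) of \cite{ABJM}.

\paragraph{\quad(II) Transverse modes.}
The other six are the roots, each taken twice, of
\begin{equation}\label{T}
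(\omega^2-k^2)\Big(\Omega+\frac i\tau\Big)=\lambda\chi\,\Omega .
\end{equation}
With $S=\sqrt{1-4\lambda\chi\tau^2}\neq0$, their small-$k$ expansions are
\begin{equation}\label{Tsmall}
\omega_{\rm gapless}=vk_x-i\,\frac{k^2-v^2k_x^2}{\lambda\chi\tau}+O(k^3),\qquad
\omega_\pm=-\frac{i}{2\tau}(1\pm S)\pm\frac{vk_x}{S}+O(k^2).
\end{equation}
Equation (2.9) of \cite{ABJM} has $\omega$ in place of $\Omega$ on the right of \eqref{T}, so its gapless mode does not drift. The difference is the magnetic force in \eqref{lab}. This term is allowed in the general ansatz of \cite{BMBA} but is omitted in \cite{ABJM}. It is of first order in $E$, and it changes the drift of all three transverse branches. We check it independently in Section~\ref{sec:gapless}. We have not repeated the numerical comparison reported for this channel in \cite{ABJM}; the slope $\Re\omega/k_x$ of the gapless mode distinguishes the two formulas.

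\section{The D3/D7 steady state with a dynamical photon}\label{sec3}

\subsection{Background and open string metric}

We use the normalization of \cite{ABJM}. For massless flavors, the gauge field that is constant on the wrapped $S^3$ has the action
\begin{equation}
S=-\int\dd^5x\sqrt{-\det(g+F)},\qquad \dd s^2=\frac1{u^2}\Big(-f\dd t^2+\dd\vec x^{\,2}+\frac{\dd u^2}f\Big),\qquad f=1-(\pi Tu)^4 .
\end{equation}
The remaining bosonic fields decouple from it at linear order and are treated in Appendix~\ref{appB}.

\paragraph{Steady state.}
We assume that $T$ and $E$ do not both vanish, and define
\begin{equation}
u_*=(E^2+\pi^4T^4)^{-1/4},\qquad w=\frac u{u_*},\qquad N=1-w^4,\qquad \Sigma=1+\rho^2u^6 .
\end{equation}
Then $v=Eu_*^2$ and $f=1-(1-v^2)w^4$. A star denotes evaluation at $u_*$. The solution of \cite{KOB} has $J=E\sqrt{\Sigma_*}/u_*$ and
\begin{equation}
F_{xt}=E,\qquad F_{ut}=-\frac{\rho u}{\sqrt R},\qquad F_{ux}=\frac{Ju}{f\sqrt R},\qquad \sqrt{-\det(g+F)}=\frac1{u^5\sqrt R},
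\end{equation}
where
\begin{equation}\label{R}
R=\frac{f\Sigma-J^2u^6}{N}=1+(1-v^2)\rho^2u^6+\frac{v^2w^4}{1+w^2}\ \ge1 .
\end{equation}

\paragraph{Open string metric.}
Substituting in $G=g-Fg^{-1}F$ gives
\begin{equation}
G=\frac1{u^2R}\Big[-f\dd t^2+\dd x^2+\frac{\dd u^2}f+u^6\Big(\rho\,\dd x-J\dd t+\frac{E\sqrt R}{uf}\dd u\Big)^2\Big]+\frac{\dd y^2+\dd z^2}{u^2}.
\end{equation}
Introduce
\begin{equation}
V=\frac{\rho Ju^6}\Sigma,\qquad s=N\sqrt{\frac R\Sigma},\qquad
\dd\hat t=\dd t+\frac{EJu^5\,\dd u}{fN\sqrt R},\qquad \dd\hat x=\dd x+\frac{E\rho u^5\,\dd u}{N\sqrt R},
\end{equation}
and the ingoing coordinates $\dd\tilde t=\dd\hat t-\dd u/s$, $\dd\tilde x=\dd\hat x-V\dd u/s$. All three coordinate systems are chosen to agree at $u=0$. Completing squares,
\begin{align}
G&=\frac1{u^2R}\Big[-\frac{NR}\Sigma\dd\hat t^{\,2}+\frac{\dd u^2}N+\Sigma(\dd\hat x-V\dd\hat t)^2\Big]+\frac{\dd y^2+\dd z^2}{u^2}\label{Ghat}\\
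&=\frac1{u^2R}\Big[-\sqrt{\frac R\Sigma}\;\dd\tilde t\,(s\,\dd\tilde t+2\dd u)+\Sigma(\dd\tilde x-V\dd\tilde t)^2\Big]+\frac{\dd y^2+\dd z^2}{u^2}.\label{Gin}
\end{align}
For $E\ne0$ the poles at $u_*$ cancel in $\dd\tilde t-\dd t$ and $\dd\tilde x-\dd x$. Regularity in the ingoing coordinates is therefore the horizon condition of \cite{MST,ABJM}. We use these coordinates from now on and drop the tildes.

\paragraph{The horizon generator.}
The horizon $u=u_*$ moves along $x$ \cite{KST}, with velocity
\begin{equation}
v_*=V(u_*)=v\sqrt{1-1/\Sigma_*}=\frac{\partial J}{\partial\rho}<1 .
\end{equation}
Let $K=\partial_t+v_*\partial_x$ and $W=V-v_*$. Then $G(K,K)=-P/(u^2R)$, where
\begin{equation}\label{P}
P\equiv\frac{NR}\Sigma-\Sigma W^2=f-v_*^2-u^6(J-\rho v_*)^2=(1-v^2)(1-w^4)+\frac{v^2}{\Sigma_*}(1-w^6).
\end{equation}
The second equality uses \eqref{R}, and the third uses $J-\rho v_*=J/\Sigma_*$. Hence $P>0$ for $0\le u<u_*$. Although $\partial_t$ is spacelike near the horizon whenever $\rho E\neq0$, the vector $K$ is timelike everywhere outside it.

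\subsection{Fluctuations and boundary conditions}

\paragraph{Radial equations.}
The quadratic action consists of a Maxwell term in the metric $G$ and a term proportional to $\theta\wedge\theta$, where $\theta$ is the antisymmetric part of $(g+F)^{-1}$ \cite{KST}. Here $\theta$ lies in the three directions $(t,x,u)$, so the second term vanishes. We write
\[
e_i=\delta F_{it},\qquad b_i=\tfrac12\epsilon_{ijk}\delta F_{jk},\qquad \phi_i=\delta F_{ui},\qquad \cE=\vec e+\vec V\times\vec b,\qquad \vec V=(V,0,0).
\]
Inverting \eqref{Gin}, the Lagrangian $-\frac14\sqrt{-\det(g+F)}\,G^{ac}G^{bd}\delta F_{ab}\delta F_{cd}$ becomes
\begin{equation}\label{Lag}
\mathcal L=-\cE\cdot\sigma\vec\phi-\frac s2\,\vec\phi\cdot\sigma\vec\phi+\frac{(\delta F_{ut}+V\phi_x)^2}{2\kappa}-\frac12\,\vec b\cdot\nu\vec b .
\end{equation}
The matrices $\sigma$ and $\nu$ are diagonal, with entries parallel and perpendicular to $x$, and
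\begin{equation}
\sigma_\parallel=\frac R{u\sqrt\Sigma},\qquad \sigma_\perp=\frac{\sqrt\Sigma}u,\qquad \nu_\parallel=\frac1{u\sqrt R},\qquad \nu_\perp=\frac{\sqrt R}{u\Sigma},\qquad \kappa=\frac u{\Sigma\sqrt R}.
\end{equation}
Following the membrane approach \cite{IL}, we use the radial current $j^\mu=(n,\vec j)=-\partial\mathcal L/\partial(\delta F_{u\mu})$. We also set $\vec d=-\sigma\vec\phi$ and $\vec h=\nu\vec b+\vec V\times\vec d$. The definition of $j^\mu$ reads
\begin{equation}\label{phi}
s\,\vec\phi=\sigma^{-1}(\vec j-\vec Vn)-\cE,\qquad \delta F_{ut}=-\kappa n-V\phi_x .
\end{equation}
With a prime now denoting $\partial_u$, the Bianchi identities and field equations are
\begin{equation}\label{radial}
\vec e\,'=i\omega\vec\phi+i\vec k\,\delta F_{ut},\qquad \vec b\,'=i\vec k\times\vec\phi,\qquad
n'=i\vec k\cdot\vec d,\qquad \vec j\,'=i\omega\vec d+i\vec k\times\vec h,
\end{equation}
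together with the constraints
\begin{equation}\label{constraints}
\vec k\cdot\vec b=0,\qquad \omega\vec b=\vec k\times\vec e,\qquad \omega n=\vec k\cdot\vec j .
\end{equation}
The system \eqref{radial} preserves the constraints, so it suffices to impose them at one radius.

\paragraph{At the horizon.}
Since $s$ has a simple zero at $u_*$, regularity of $\vec\phi$ requires
\begin{equation}\label{ohm}
\vec j_*=\sigma_*\cE_*+\vec v_*n_*,\qquad \sigma_{\perp*}=\frac JE,\qquad \sigma_{\parallel*}=\frac{\partial J}{\partial E}.
\end{equation}
The last two identities follow by direct evaluation. From here on $\Omega=\omega-v_*k_x$, which agrees with Section~\ref{sec2} at large density. Differentiating \eqref{phi} gives $(s\vec\phi)'=-2i(\omega-Vk_x)\vec\phi+\dots$, where the dots are linear in $(\vec e,\vec b,n,\vec j)$ with regular coefficients. The Frobenius exponents at $u_*$ are therefore $0$ and $2i\Omega/|s'_*|$. For $\Im\omega\ge0$ neither is a positive integer, so a regular solution with $\cE_*=\vec b_*=0$ and $n_*=0$ vanishes identically.

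\paragraph{At the AdS boundary.}
As $u\to0$, the fields $\vec e$ and $\vec b$ have finite limits $\delta\vec E$ and $\delta\vec B$, while
\begin{equation}
j^\mu=\delta J^\mu+\mathcal M^\mu\log(\Lambda u)+o(1),\qquad \mathcal M^\mu=\big(i\vec k\cdot\vec e,\ i\vec k\times\vec b+i\omega\vec e\,\big).
\end{equation}
Here $\delta J^\mu$ is the current renormalized at the scale $\Lambda$. The mixed boundary condition is Eq.~\eqref{maxwell}, or equivalently
\begin{equation}\label{bc}
j^\mu-\frac{\mathcal M^\mu}{\lambda(u)}\to0,\qquad \frac1{\lambda(u)}\equiv\frac1\lambda+\log(\Lambda u)=\log\frac u{u_L}.
\end{equation}
A change of scheme is absorbed in $\lambda$, and the invariant parameter is the Landau scale $u_L^{-1}=\Lambda e^{1/\lambda}$ \cite{HI,GP,IM}. In the cutoff version of the model, the brane ends at $u=u_c$ and $j^\mu=\mathcal M^\mu/\lambda(u_c)$ is imposed there. A QNM is a nonzero solution that is regular at $u_*$ and satisfies the boundary condition.

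\section{Results at finite electromagnetic coupling}\label{sec4}

\subsection{Stability at any density and field}\label{sec:stab}

\paragraph{Result 1.}
\emph{Let $\vec k$ be real and $(\omega,\vec k)\ne0$. Let $\rho$, $E$ and $T$ be arbitrary, with $u_*<\infty$.}
\begin{itemize}
\item[(a)] \emph{With Dirichlet conditions, or with a cutoff $u_c<u_*$ at which $1/\lambda(u_c)\ge0$, every QNM has $\Im\omega<0$.}
\item[(b)] \emph{Without a cutoff, there is a pure number $C>0$ such that every QNM with $\Im\omega\ge0$ obeys}
\begin{equation}\label{landau}
Q\equiv|\omega|+|\vec k|+\frac1{u_0}\ \ge\ \frac{C\,(1-v_*)}{u_L},\qquad u_0=\min(u_*,\rho^{-1/3}).
\end{equation}
\end{itemize}
An exception at the Landau scale is unavoidable, because of the instability found in \cite{IM}. For the couplings used in \cite{ABJM}, that scale exceeds $\Lambda e^{10^7}$. The proof uses the energy associated with $K$, an idea applied by Hawking and Reall to rotating AdS black holes \cite{HR}.

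\paragraph{Energy identity.}
Define
\[
\vec e_K=\vec e+\vec v_*\times\vec b,\qquad \vec j_K=\vec j-\vec v_*n,\qquad \vec h_K=\nu\vec b+\vec W\times\vec d,\qquad \psi=-\kappa n-W\phi_x .
\]
Equations \eqref{radial} and \eqref{constraints} become
\begin{equation}\label{Kframe}
\vec e_K{}'=i\Omega\vec\phi+i\vec k\psi,\qquad \vec j_K{}'=i\Omega\vec d+i\vec k\times\vec h_K,\qquad \Omega\vec b=\vec k\times\vec e_K,\qquad \Omega n=\vec k\cdot\vec j_K .
\end{equation}
With a dagger denoting complex conjugation, they imply
\begin{equation}
(\vec e_K^{\,\dagger}\cdot\vec j_K)'=i\Omega X_1-i\Omega^\dagger X_2,\qquad X_1=\vec e_K^{\,\dagger}\cdot\vec d-\psi^\dagger n,\qquad X_2=\vec\phi^{\,\dagger}\cdot\vec j_K+\vec b^{\,\dagger}\cdot\vec h_K .
\end{equation}
Substituting $\vec e_K=\cE-\vec W\times\vec b$ and $\vec j_K=\sigma(\cE+s\vec\phi)+\vec Wn$ shows that $\Im X_1=\Im X_2$. Therefore
\begin{gather}
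\Re(\vec e_K^{\,\dagger}\cdot\vec j_K)'=-\mathcal H\,\Im\omega,\label{flux}\\
\mathcal H=\Re(X_1+X_2)=s\,\vec\phi^{\,\dagger}\!\cdot\sigma\vec\phi+\kappa|n|^2+\vec b^{\,\dagger}\!\cdot\nu\vec b+2\Re\big[W\phi_x^\dagger n+\sigma_\perp(\vec W\times\vec b^{\,\dagger})\cdot\vec\phi\,\big].\nonumber
\end{gather}
The off-diagonal terms couple the pairs $(\phi_x,n)$, $(\phi_y,b_z)$ and $(\phi_z,b_y)$. Since $s\sigma_\parallel\kappa=s\nu_\perp/\sigma_\perp=NR/\Sigma^2$, the determinants of these blocks are $P/\Sigma$, $\sigma_\perp^2P/\Sigma$ and $\sigma_\perp^2P/\Sigma$. By \eqref{P}, $\mathcal H$ is positive definite in $(\vec\phi,n,\vec b)$ for $0<u<u_*$.

The same algebra applies to $\mathcal M^\mu$, with $\vec d$ and $\vec h$ replaced by $\vec e$ and $\vec b$. It gives $\Re(\vec e_K^{\,\dagger}\cdot\vec{\mathcal M}_K)=-\mathcal H_0\Im\omega$, where
\begin{equation}\label{H0}
\mathcal H_0=|\vec e\,|^2+|\vec b|^2+2\Re\,\vec e\cdot(\vec v_*\times\vec b^{\,\dagger})\ \ge\ (1-v_*)\big(|\vec e\,|^2+|\vec b|^2\big).
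\end{equation}
We integrate \eqref{flux} and use \eqref{ohm} and \eqref{bc}:
\begin{equation}\label{balance}
\cE_*^{\,\dagger}\cdot\sigma_*\cE_*+\mathcal U\,\Im\omega=0,\qquad \mathcal U=\frac{\mathcal H_0(u_c)}{\lambda(u_c)}+\int_{u_c}^{u_*}\mathcal H\,\dd u .
\end{equation}
Without a cutoff the limit $u_c\to0$ is understood. For Dirichlet conditions the $\mathcal H_0$ term is absent.

\paragraph{Exclusion of non-decaying modes.}
In case (a), $\mathcal U\ge\int\mathcal H\,\dd u\geq0$. In case (b), suppose that \eqref{landau} fails. Appendix~\ref{appA} then shows that $\mathcal U\ge\int_{2u_L}^{u_*}\mathcal H\,\dd u\geq0$. In both cases, $\mathcal U=0$ forces $\vec b_*=0$ and $n_*=0$. For $\Im\omega\ge0$, Eq.~\eqref{balance} also gives $\cE_*=0$. There are three possibilities.
\begin{itemize}
\item If $\Im\omega>0$, then \eqref{balance} gives $\mathcal U=0$.
\item If $\Omega$ is real and nonzero, the constraints in \eqref{Kframe} give $\vec b_*=0$ and $n_*=0$ directly.
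\item If $\Omega=0$, then $\vec k\ne0$. We can write $\vec e_K=i\vec k\varphi$, with $\varphi'=\psi$ and $\varphi_*=0$. Let $\vec a=i\vec k\times\vec b/k^2$. Then \eqref{Kframe} gives $X_1=-(\varphi^\dagger n)'$ and $X_2=(\vec a^{\,\dagger}\cdot\vec j_K)'$. The endpoint terms vanish at $u_*$, and at $u_c$ they cancel the $\mathcal H_0$ term. Hence $\mathcal U=0$.
\end{itemize}
In every case all horizon data vanish, and so does the solution. This proves Result 1. Appendix~\ref{appB} excludes growing modes of the other bosonic fields on the brane.

\subsection{Gapless modes at any density}\label{sec:gapless}

\paragraph{Result 2.}
\emph{Fix the background and $\lambda>0$. For small real $\vec k\neq0$ there are exactly two QNMs near $\omega=0$,}
\begin{equation}\label{gapless}
\begin{aligned}
\omega_1&=v_*k_x-\frac i{\mu_\perp}\Big(\frac{k_x^2}{\sigma_{\perp*}}+\frac{k_\perp^2}{\sigma_{\parallel*}}\Big)+O(k^3),\\
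\omega_2&=v_*k_x-\frac i{\sigma_{\perp*}}\Big(\frac{k_x^2}{\mu_\perp}+\frac{k_\perp^2}{\mu_\parallel}\Big)+O(k^3).
\end{aligned}
\end{equation}
\emph{The magnetic field of the first is normal to the plane of $\vec k$ and $\vec E$, and that of the second lies in it. The permeabilities are}
\begin{equation}\label{mu}
\begin{aligned}
\frac1{\mu_\parallel}&=\log\frac{u_*}{u_L}+\int_0^{u_*}\frac{\dd u}u\Big(\frac1{\sqrt R}-1\Big),\\
\frac1{\mu_\perp}&=(1-v_*^2)\log\frac{u_*}{u_L}+\int_0^{u_*}\frac{\dd u}u\Big(\frac P{N\sqrt R}-1+v_*^2\Big).
\end{aligned}
\end{equation}

\paragraph{Derivation.}
For small $(\omega,\vec k)$, regular solutions are labeled by $(\cE_*,\vec b_*,n_*)$ and depend analytically on $(\omega,\vec k)$; see Appendix~\ref{appA}. Define
\[
\vec D=\lim_{u_c\to0}\Big[\frac{\vec e(u_c)}{\lambda(u_c)}+\int_{u_c}^{u_*}\vec d\,\dd u\Big],\qquad
\vec H=\lim_{u_c\to0}\Big[\frac{(\vec b-\vec v_*\times\vec e\,)(u_c)}{\lambda(u_c)}+\int_{u_c}^{u_*}\vec h_K\,\dd u\Big].
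\]
Integrating the equations for $n$ and $\vec j_K$ turns the boundary condition into the first two of
\begin{equation}\label{macro}
n_*=i\vec k\cdot\vec D,\qquad \sigma_*\cE_*=i\Omega\vec D+i\vec k\times\vec H,\qquad \Omega\vec b_*=\vec k\times\cE_* .
\end{equation}
The third is Faraday's law at the horizon. The vectors $\vec D$ and $\vec H$ are linear in the horizon data, with bounded coefficients. The first two equations therefore determine $n_*$ and $\cE_*$ uniquely, as $O(|\Omega|+k)$ times $\vec b_*$.

Take $k_z=0$. Reflection of $z$ separates the two polarizations of $\vec b_*\perp\vec k$. In each, Faraday's law is a scalar equation $\Omega=O\big(k(|\Omega|+k)\big)$ with an analytic right side. It has exactly one small root, and that root is $O(k^2)$.

To leading order we therefore need $\vec H$ only at $\omega=\vec k=0$, with $\cE_*=0$ and $n_*=0$. This solution has constant $\vec b$, with $\vec e=-\vec v_*\times\vec b$, $j^\mu=0$ and $\vec\phi=-\vec W\times\vec b/s$. It follows that
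\[
h_{K\parallel}=\nu_\parallel b_\parallel,\qquad \vec h_{K\perp}=\Big(\nu_\perp-\frac{\sigma_\perp W^2}s\Big)\vec b_\perp=\frac{P}{uN\sqrt R}\,\vec b_\perp .
\]
Thus $\vec H=\mu^{-1}\vec b_*$, with $\mu$ given by \eqref{mu}. Equation \eqref{macro} becomes
\[
\Omega\,\vec b_*=i\vec k\times\sigma_*^{-1}(\vec k\times\mu^{-1}\vec b_*)+O(k^3),
\]
whose eigenvalues are \eqref{gapless}.

\paragraph{Checks.}
At $E=0$ both permeabilities reduce to
\[
\mu^{-1}=\log\frac{u_*}{u_L}-\frac13\log\frac{1+\sqrt{\Sigma_*}}2 .
\]
At $\rho=0$ this gives the familiar magnetic diffusion with a running coupling \cite{HI}. At large density and small $\lambda$, both modes reduce to the gapless root in \eqref{Tsmall}.

The drift has an independent check. For static homogeneous fields, \eqref{ohm} gives $\delta J_y=-\sigma_{\perp*}v_*\,\delta B_z=-\rho Eu_*^4\,\delta B_z$. This is O'Bannon's Hall current \cite{OB} at first order in the magnetic field. It is also the origin of the term $\lambda\chi vk_x$ in \eqref{T}.

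\subsection{The large-density limit}\label{sec:dense}

\paragraph{Result 3.}
\emph{Fix $T>0$, $E$ and $\Lambda$, and let $\varepsilon=(\rho u_*^3)^{-1/3}\to0$ with $\omega\tau$ and $\vec k\tau$ bounded. The boundary data of every regular solution then satisfy \eqref{const} up to relative errors $O(\varepsilon)$. Suppose also that $\vec k\tau\ne0$ and $\lambda\chi\tau^2>0$ are fixed, with $\vec k$ real. Then the QNMs in any bounded region of $\omega\tau$ converge, with multiplicity, to the roots of \eqref{L} and \eqref{T} in that region, and there are no others.}

\medskip\noindent
Here $\tau$ is of order $u_*/\varepsilon$ and $\lambda$ is of order $\varepsilon^4$. This is the regime studied in \cite{ABJM}, where $\varepsilon\approx0.02$, but now with $E/(\pi T)^2$ arbitrary. The matching of an ultraviolet region to the horizon extends the argument of \cite{CL}.

\paragraph{Constitutive relation.}
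Appendix~\ref{appA} shows that three simplifications each produce a relative error $O(\varepsilon)$ in $\int\delta F_{u\mu}\,\dd u$. We may replace $j^\mu$ by the constant $\delta J^\mu$. We may drop $\cE$ in \eqref{phi}. Finally, we may set $N\to1$, $R\to R_0=1+\rho_0^2u^6$ and $J\to v\rho$, and extend the integral to infinity.

Using $\Sigma-R_0=v^2\rho^2u^6$, the two equations in \eqref{phi} then combine into
\begin{equation}
\delta F_{u\mu}=\frac{u}{\sqrt{R_0}}\,\delta J_\mu+\frac{\rho_0^2u^7}{R_0^{3/2}}\,U_\mu U_\nu\,\delta J^\nu .
\end{equation}
The first coefficient integrates to $c\rho_0^{-2/3}=1/\chi$. After an integration by parts, the second gives $2/(3\chi)$. Hence $\int\delta F_{u\mu}\,\dd u=p_\mu$, with $p_\mu$ as in \eqref{pdef}. The Bianchi identities give
\begin{equation}\label{jump}
\delta F_{\mu\nu}(u_*)=\delta F_{\mu\nu}(0)+\partial_\mu p_\nu-\partial_\nu p_\mu+O(\varepsilon).
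\end{equation}

At the horizon we have $v_*=v$, $\sigma_{\perp*}=\rho u_*^2=\chi\tau$ and $\sigma_{\parallel*}=\chi\tau/\gamma^2$, up to relative errors $O(\varepsilon^6)$. The anisotropy of $\sigma_*$ is exactly that produced by a boost, so \eqref{ohm} can be written as
\begin{equation}
\delta F_{\mu\nu}(u_*)\,U^\nu=\frac\gamma{\chi\tau}(\eta_{\mu\nu}+U_\mu U_\nu)\,\delta J^\nu+O(\varepsilon).
\end{equation}
Combining this with \eqref{jump} proves \eqref{const}.

\paragraph{Convergence of the spectrum.}
The six unknowns $(\cE_*,n_*,\vec b_*\perp\vec k)$ obey six linear conditions: two components of Faraday's law and the four equations \eqref{bc}. Current conservation follows from the latter. QNMs are the zeros of the corresponding determinant, which is analytic in $\omega$.

After rescaling, this determinant converges uniformly on bounded sets to the characteristic polynomial of the effective theory, up to a nonzero constant. That theory evolves eight variables: $\delta\vec J$, $\delta\vec E$ and two components of $\delta\vec B$. For generic parameters Section~\ref{sec2} exhibits eight independent modes. The polynomial is therefore the product of \eqref{L} and the square of \eqref{T}, and by continuity this holds for all parameters. Hurwitz's theorem completes the proof. The same argument applies to complex $\vec k$ along $\vec E$.

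\subsection{Screening lengths and relaxation times at strong field}

We close this section with two limits that were examined at weak field in \cite{ABJM}.

\paragraph{Static case.}
For $\omega=0$ and $\delta\rho\propto e^{-qx}$, Eq.~\eqref{L} becomes
\begin{equation}
\Big(\frac13-v^2\Big)q^2+\frac v\tau\,q=\frac{\lambda\chi}{\gamma^2}.
\end{equation}
For $v^2<1/3$ the roots have opposite signs and give an upstream and a downstream screening length. The drift reaches the sound speed at
\begin{equation}
E_s=\frac{(\pi T)^2}{\sqrt2}.
\end{equation}
As $E\to E_s$, the upstream length tends to zero in units of $\tau$. For $E>E_s$ both roots have positive real part, so both tails lie downstream. They oscillate when $4(v^2-\frac13)\lambda\chi\tau^2>\gamma^2v^2$.

\paragraph{Homogeneous case.}
At $\vec k=0$, Eq.~\eqref{L} reads $\omega(\omega+i/\tau_\parallel)=\lambda\chi_\parallel$. In the overdamped regime the two rates are
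\begin{equation}
\Gamma_\pm=\frac1{2\tau_\parallel}\pm\sqrt{\frac1{4\tau_\parallel^2}-\lambda\chi_\parallel}\ .
\end{equation}
At fixed $\rho$ and $T$, Eqs.~\eqref{params} and \eqref{coeffs} show that $1/\tau_\parallel$ grows with $E$ and $\chi_\parallel$ falls. Hence $\Gamma_+$ grows and $\Gamma_-=\lambda\chi_\parallel/\Gamma_+$ falls. This accounts for the opposite trends observed numerically in \cite{ABJM}.

\section{Conclusion}

The linear dynamics of the massless D3/D7 steady state is organized by the motion of its open string horizon. The horizon generator is timelike throughout the exterior, which makes the state mode stable below the Landau scale at any density and field. Magnetic flux is carried along at the horizon velocity and diffuses according to \eqref{gapless}. At large density, all slow modes are those of an isotropic Drude plasma at rest in the horizon frame. This fixes the coefficients that were previously fitted, extends them to all orders in $E$, and supplies the magnetic force missing from the transverse channel of \cite{ABJM}.

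Our results concern linear modes in the probe limit, and the large-density estimates are not uniform as $T\to0$ at fixed $E$. Two extensions need new input. A background magnetic field generally restores the $\theta\wedge\theta$ term, and a flavor mass mixes the gauge field with the embedding. In either case the energy need not be positive, and for massive flavors instabilities are known to occur \cite{IKM}.

\appendix

\section{Estimates for the radial equations}\label{appA}

We write $X=(\vec e,\vec b)$. The symbol $\lesssim$ hides constants independent of the small parameter under discussion.

\paragraph{Near the horizon.}
Set $u_*=1$ and $Y=(X,j^\mu)$, and let $\omega$ and $\vec k$ be $O(\varepsilon)$. On $[\frac12,1]$ the system has the form
\[
Y'=\varepsilon(\mathsf AY+\mathsf B\vec\phi),\qquad s\vec\phi=\mathsf CY,
\]
with smooth matrices, and \eqref{ohm} says that $\mathsf CY(1)=0$. Since $s$ has a simple zero, $\sup|\vec\phi|\lesssim\|Y\|_{C^1}$. For small $\varepsilon$ the integrated equation is therefore a contraction in $C^1$. Each set of horizon data gives a unique regular solution, analytic in $(\omega,\vec k)$, with $|Y-Y(1)|\lesssim\varepsilon|Y(1)|$.

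In the large-density limit the same bounds hold uniformly once $j^\mu$ is replaced by $j^\mu/\rho$. Analyticity extends to the boundary data, because the equations for $X$ and $j^\mu-\mathcal M^\mu\log(\Lambda u)$ have integrable coefficients at $u=0$.

\paragraph{Near the boundary.}
Assume $Qu_L\ll1$ and consider $0<u\le2u_L$. There $s$, $u\sigma$, $u\nu$ and $\kappa/u$ all equal $1+O(u^4/u_0^4)$, and $V=O(u^6/u_0^6)$. The implied constants are pure numbers.

Let $\ell=1+|\log(u/u_L)|$ and $Z^\mu=j^\mu-\mathcal M^\mu/\lambda(u)$, so that $Z(0)=0$. The $1/u$ terms cancel in $Z'$. Using $Qu\ell\ll1$, Eqs.~\eqref{phi} and \eqref{radial} give
\[
|X'|\lesssim Q\,(|X|+u|Z|),\qquad |Z'|\lesssim Q\,|Z|+Q^2\ell\,|X| .
\]
By Gr\"onwall's inequality, $|X-X(0)|\lesssim Qu|X(0)|$ and $|Z|\lesssim Q^2u\ell|X(0)|$. Consequently both $u|j^\mu|$ and $|\vec\phi+\vec e(0)|$ are $O(Qu\ell)|X(0)|$, and
\[
u\mathcal H=\mathcal H_0(0)+O(Qu\ell)\,|X(0)|^2 .
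\]
The logarithms of $u_c$ cancel in \eqref{balance}, leaving
\begin{equation}
\mathcal U=\mathcal H_0(0)\log2+O(Qu_L)\,|X(0)|^2+\int_{2u_L}^{u_*}\mathcal H\,\dd u .
\end{equation}
By \eqref{H0}, the first two terms have a non-negative sum when $Qu_L<C(1-v_*)$ for a small enough number $C$. This is the bound used in Section~\ref{sec:stab}.

\paragraph{Large density.}
Set $u_*=1$ and $\rho=\varepsilon^{-3}$. Now let $Z^\mu=j^\mu/\rho$, and normalize $|X(1)|+|Z(1)|=1$. Errors in Result 3 are measured in this normalization. On $(0,\frac12]$ the function $s$ is bounded above and below, $V$ is bounded, and
\[
\rho\,\sigma^{-1},\ \rho\kappa\ \lesssim\ g\equiv\min(u/\varepsilon^3,\,u^{-2}),\qquad \frac\sigma\rho,\ \frac\nu\rho\ \lesssim\ 1+\frac{\varepsilon^3}u,\qquad \int_0^{1/2} g\,\dd u\lesssim\frac1\varepsilon .
\]
Hence
\[
|X'|\lesssim\varepsilon\,(g|Z|+|X|),\qquad |Z'|\lesssim\varepsilon|Z|+(\varepsilon+\varepsilon^4/u)\,|X| .
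\]
Let $M_1$ and $M_2$ be the suprema on $[u_c,\frac12]$ of $|X|$ and of $|Z-Z(1)|/(\varepsilon+\varepsilon^4|\log u|)$. Integrating from $u=\frac12$ gives
\[
M_1\lesssim1+\varepsilon M_1+\varepsilon M_2,\qquad M_2\lesssim1+M_1+\varepsilon M_2 .
\]
For small $\varepsilon$ both are bounded, uniformly in $u_c$. Thus
\begin{equation}\label{frozen}
X=O(1),\qquad Z=Z(1)+O(\varepsilon+\varepsilon^4|\log u|).
\end{equation}

At $u=\varepsilon$, the combination $Z-\rho^{-1}\mathcal M\log(\Lambda u)$ equals $Z(1)+O(\varepsilon)$. For $u<\varepsilon$ its derivative is bounded by a constant times
\[
\varepsilon|Z|+\varepsilon^4(u^3+u^5/\varepsilon^6)|X|+\varepsilon^4|\log(\Lambda u)|\,|X'|,
\]
whose integral is $O(\varepsilon^2)$. Therefore $\delta J^\mu/\rho=Z^\mu(1)+O(\varepsilon)$.

It remains to estimate $\int\delta F_{u\mu}\,\dd u$, which is $O(1/\varepsilon)$. Each of the following changes it by $O(1)$:
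\begin{itemize}
\item omitting the interval $[\frac12,1]$, on which $\delta F_{u\mu}$ is bounded;
\item dropping $\cE$ in \eqref{phi}, since $X=O(1)$;
\item replacing $j^\mu$ by $\delta J^\mu$, by \eqref{frozen} and $\varepsilon\int g\,\dd u\lesssim1$;
\item setting $N\to1$, $R\to R_0$ and $J\to v\rho$, which changes the coefficients by $O(u^4+\varepsilon^6)\,g$;
\item extending the resulting integral to infinity, where the integrand is $O(u^{-2})$.
\end{itemize}
Multiplication by $\omega$ or $\vec k$ then gives the error stated in \eqref{jump}.

\section{The remaining bosonic fluctuations}\label{appB}

Here we show that the other normalizable bosonic modes of the D7-brane have $\Im\omega\le0$, with the Wess--Zumino term included. The boundary photon does not couple to them at linear order.

The two embedding scalars are charged under rotations of the plane normal to the brane, so they do not mix with the gauge field. The background has $F\wedge F=0$ and $\dd t\wedge\dd x\wedge F=0$. At quadratic order the Wess--Zumino term therefore acts only on the coexact vector harmonics of $S^3$, through $\partial_uC_4\propto u^{-5}$, exactly as in the vacuum. The harmonic decomposition of \cite{KMMW} leaves the following sectors.

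\paragraph{Scalars and coexact vectors.}
These obey $\partial_a(u^{-5}R^{-1/2}G^{ab}\partial_b\Phi)=\mathcal V\Phi$. In terms of $m=l+1$, where $l$ labels the harmonic,
\[
\mathcal V_{\rm s}=\frac{m^2-4}{u^5\sqrt R}\quad(m\ge1),\qquad \mathcal V_\pm=\frac1{u^5}\Big(\frac{m^2}{\sqrt R}\pm4m\Big)\quad(m\ge2).
\]
Normalizable modes fall off as $u^{m+2}$, $u^{m+4}$ and $u^m$ respectively, which are the dimensions found in \cite{KMMW}. In the coordinates \eqref{Ghat}, with $\beta=N\sqrt R/u^3$, the equation is
\begin{equation}\label{scalar}
L\Phi+\frac{Pk_x^2+Nk_\perp^2+2\Sigma Wk_x\Omega-\Sigma\Omega^2}{u^3N\sqrt R}\,\Phi=0,\qquad L\Phi=-(\beta\Phi')'+\mathcal V\Phi .
\end{equation}
Let $\mathcal D_m=\partial_u-m/(u\sqrt R)$, the operator of the linearized self-duality equation at $T=E=0$ (compare \cite{Ammon2}). Since $(N/u^4)'=-4/u^5$, we have
\begin{align*}
L_\pm&=\mathcal D_m^\dagger\beta\mathcal D_m+u^{-5}\big[m^2(1-N)R^{-1/2}+4m\pm4m\big],\\
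L_{\rm s}&=\mathcal D_2^\dagger\beta\mathcal D_2+u^{-5}\big[8+(m^2-4-4N)R^{-1/2}\big],
\end{align*}
where $\mathcal D^\dagger$ is the formal adjoint. Both brackets are non-negative, because $0\le N\le1\le R$.

An ingoing mode with $\Im\Omega>0$ behaves as $(u_*-u)^{-i\Omega/|s'_*|}$ in these coordinates, and so vanishes at the horizon. Multiply \eqref{scalar} by $\Phi^\dagger$ and integrate, using the factorized form of $L$. The endpoint terms vanish. This includes the borderline falloff $\Phi\sim u^2$, for which $\mathcal D_2\Phi=O(u^3)$. We obtain
\[
I_2\Omega^2-2I_1\Omega-I_0=0,\qquad I_2>0,\quad I_1\in\mathbb R,\quad I_0\ge0,
\]
where the last inequality uses $P>0$. The roots are real, which contradicts $\Im\Omega>0$.

\paragraph{Gauge modes built from scalar harmonics.}
For $l\ge1$ these form a Proca field of mass squared $l(l+2)$ in the metric $G$, with a positive weight invariant under $K$. Its stress tensor obeys the dominant energy condition, and $K$ is timelike. The $K$-energy on slices of constant $\hat t$ is therefore positive definite.

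For a growing mode this energy is finite and conserved. Normalizability removes the flux at $u=0$, and the decay of the mode on these slices removes it at $u_*$. A positive conserved energy cannot scale as $e^{2\hat t\Im\omega}$, so no growing mode exists.

\end{document}
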